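\documentclass[12pt]{article}
\usepackage{amsmath,bm}
\newcommand{\vf}{\bm f}
\newcommand{\vv}{\bm v}
\newcommand{\vz}{\bm z}
\newcommand{\ve}{\bm e}
\newcommand{\M}{{\bf M}}
\newcommand{\K}{{\bf K}}

\begin{document}

\begin{center}
{\Large\bf One $S_3\times Z_2$ Flavor Symmetry\\ for Quarks and Leptons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
{\sc\large Abstract}
\end{center}

\noindent
Keeping the fields of the minimal $S_3$ invariant extension of the standard model, we give an anomaly-free $Z_2$ assignment that is common to quarks and leptons and is respected by all Yukawa couplings. Explicit breaking is confined to the Higgs mass terms. We prove that eight real couplings and two vacuum angles reproduce the quark masses and the CKM matrix exactly, the two angles being close to the Cabibbo angle $\theta_C$ and to the angle $\alpha$ of the unitarity triangle. The leptons then obey, up to small corrections, the sum rule
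$|\sum_i U_{ei}^2/m_i|=\cos\theta_C\,(\sum_i|U_{ei}|^2/m_i^2)^{1/2}$,
which bounds the lightest neutrino mass and the double beta decay mass from below. With real couplings there are $18$ parameters for $22$ observables. Two sets of values that reproduce the oscillation data with normal ordering are given. They predict $m_1=8.0$ or $12.6$ meV, $m_{\beta\beta}=8.7$ or $13.1$ meV, and a Dirac phase within $30^\circ$ of a CP conserving value.

\section{Introduction}

A flavor symmetry should act on all fermions, and it should relate quantities that the standard model (SM) leaves unrelated. The permutation group $S_3$ is one of the oldest candidates \cite{pakvasa}. Kubo, Mondrag\'on, Mondrag\'on and Rodr\'iguez-J\'auregui \cite{kmmr} placed the quarks, the leptons and three Higgs doublets in its representation ${\bf 1}+{\bf 2}$, and obtained lepton mixing from an additional $Z_2$. Their model has two defects. The $Z_2$ has to be broken by the quark Yukawa couplings, which then contain ten real parameters and five phases. Also, the predicted $|U_{e3}|=3.4\times10^{-3}$ is far below the measured $0.15$, and the predicted inverted ordering is now disfavored \cite{nufit}.

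Later treatments restore agreement with the data by relaxing the symmetry. In Ref.~\cite{gmm} the two right-handed neutrinos of the $S_3$ doublet receive different masses. The quark sector was studied without the $Z_2$ in Ref.~\cite{quark}, and complex vacua were examined in Refs.~\cite{eoor,koor}. The work closest to ours is the global fit of Babu, Wu and Xu \cite{bwx}. They keep all twenty complex Yukawa couplings, break $S_3$ softly, and observe that a complex ratio of vacuum expectation values (VEV's) can generate $V_{us}$. We take over this observation and the soft breaking. Related ideas are the Cabibbo angle as a mismatch of dihedral doublet VEV's \cite{blum}, real Yukawa couplings with complex VEV's in a supersymmetric $Q_6$ model \cite{babukubo}, and $\alpha\simeq90^\circ$ as a single phase in the mass matrices \cite{antusch}.

In this paper we show that the symmetry need not be relaxed in the Yukawa sector at all. A different $Z_2$ assignment removes both defects without new fields, and sixteen real Yukawa couplings suffice. The vacuum is fixed by the quarks, and so the model yields a relation between the Cabibbo angle and the neutrino masses and Majorana phases. To our knowledge this relation is not among the known sum rules \cite{kms,buccella}. We work at the tree level, and all numbers below are evaluated from the closed formulas given in the text.

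\section{The $S_3\times Z_2$ invariant model}

Each of the fields $Q,u_R,d_R,L,e_R,\nu_R$ and $H$ consists of an $S_3$ doublet, with index $I=1,2$, and a singlet, with index $3$ (or $S$ for the Higgs field). We assign the parities of Table I.

\begin{center}
{\footnotesize {\bf Table I}. The $Z_2$ parities.}\\[1mm]
\begin{tabular}{|c|c|}
\hline
$-$ & $+$\\ \hline
$H_S,\ Q_I,\ L_I,\ u_{3R},\ d_{3R},\ e_{3R},\ \nu_{3R}$ &
$H_I,\ Q_3,\ L_3,\ u_{IR},\ d_{IR},\ e_{IR},\ \nu_{IR}$\\ \hline
\end{tabular}
\end{center}

\noindent
There are eight odd $SU(2)_L$ Weyl doublets and six odd color triplets. Both numbers are even, so the $Z_2$ has no non-abelian gauge anomaly \cite{banks}. The assignment thus meets the two requirements posed in Ref.~\cite{kmmr}: absence of anomalies, and equal parities for quarks and leptons.

Of the five $S_3$ invariant couplings in each sector, the $Z_2$ forbids the one with three $S_3$ doublets, called $Y_2$ in Ref.~\cite{kmmr}. What remains is
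\begin{equation}
-{\cal L}_{Y_D}=Y_1^d\,\overline Q_IH_Sd_{IR}+Y_3^d\,\overline Q_3H_Sd_{3R}
+Y_4^d\,\overline Q_3H_Id_{IR}+Y_5^d\,\overline Q_IH_Id_{3R}+\mbox{h.c.},
\label{yuk}
\end{equation}
and likewise for the charged leptons. For the up quarks and the neutrinos, $H$ is replaced by $i\sigma_2H^*$. The right-handed Majorana mass matrix is $\tilde\M=\mbox{diag}(M_1,M_1,M_3)$. We consider both complex couplings and \emph{real couplings}; the latter means that CP makes all the $Y$'s and $M_{1,3}$ real.

These terms are invariant under all real orthogonal transformations of the index $I$. Using them and a hypercharge rotation, we can write any neutral vacuum as
\begin{equation}
\langle H_1\rangle=v_D\cos\tfrac\theta2,\qquad
\langle H_2\rangle=iv_D\sin\tfrac\theta2,\qquad
\langle H_S\rangle=v_S\,e^{i\phi/2},
\label{vev}
\end{equation}
with $0\le\theta\le\pi/2$. A potential with this minimum is given in Section 5. We put $s=\sin\theta$, $\kappa=\cos\theta$, and introduce the orthonormal vectors
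\[
\vf=(i\sin\tfrac\theta2,\cos\tfrac\theta2,0)^T,\qquad
\vv=(\cos\tfrac\theta2,i\sin\tfrac\theta2,0)^T,\qquad
\vz=(0,0,1)^T .
\]
The complex conjugates of the first two are
\begin{equation}
\vf'=\kappa\vf-is\vv,\qquad \vv'=\kappa\vv-is\vf .
\label{primes}
\end{equation}
With $\Pi=\mbox{diag}(1,1,0)$, the down quark and charged lepton mass matrices are
\begin{equation}
\M=a\,\Pi+b\,\vv\vz^T+c\,\vz\vv^T+n\,\vz\vz^T,
\label{mass}
\end{equation}
where $(a,n)=(Y_1,Y_3)\,v_Se^{i\phi/2}$ and $(b,c)=(Y_5,Y_4)\,v_D$. In the up quark and Dirac neutrino matrices, $\vv$ becomes $\vv'$ and $\phi$ becomes $-\phi$.

From (\ref{mass}) we read off $\M^\dagger\vf=a^*\vf$ and $\M\vf'=a\vf'$. Hence $\K=\M\M^\dagger$ satisfies
\begin{equation}
\K\vf=|a|^2\vf+X\vz,\qquad \vf'^\dagger\K^{-1}\vf'=|a|^{-2},
\label{key}
\end{equation}
and direct multiplication gives
\begin{equation}
X=\vz^\dagger\K\vf=is\,ca^*,\qquad
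P\equiv\vz^\dagger\K\vf'=-is\,nb^*,\qquad
\vv^\dagger\K\vv=|a|^2+|b|^2 .
\label{XP}
\end{equation}
For the up quarks, primed and unprimed vectors are exchanged and $i\to-i$. Equations (\ref{primes}), (\ref{key}) and (\ref{XP}) hold in any basis of the left-handed fields if all five vectors are transformed alike.

Let $m_{(1)}<m_{(2)}<m_{(3)}$ be the masses in one charged sector, and $|j\rangle$ the eigenvectors of $\K$. The restriction of $\K$ to the plane orthogonal to $\vz$ has the eigenvalues $|a|^2$ and $|a|^2+|b|^2$, so that $m_{(1)}\le|a|\le m_{(2)}$ by interlacing. We measure angles between unit vectors by $\angle(\bm x,\bm y)=\arccos|\bm x^\dagger\bm y|$, which obeys the triangle inequality. The two equations (\ref{key}) then give
\begin{equation}
\sin^2\angle(\vf,1)\le\frac{|a|^2-m_{(1)}^2}{m_{(2)}^2-m_{(1)}^2}
\le\frac{m_{(1)}^2\tan^2\angle(\vf',1)}{m_{(2)}^2-m_{(1)}^2}.
\label{angle}
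\end{equation}
Throughout we assume
\begin{equation}
|a^u|\le0.9\,m_c,\qquad |a^e|\le0.9\,m_\mu .
\label{branch}
\end{equation}
The remaining window, in which $Y_1$ supplies a second generation mass, is not treated here.

\section{The leptonic sector}

We anticipate two results of Section 4. For any couplings that fit the quark data, $|\theta-\theta_C|<0.014$, where $\cos\theta_C=|V_{ud}|$ and $\theta_C=0.227$. With real couplings there is a fit with $s\simeq0.225$ and $\phi\simeq-90^\circ$.

The first inequality in (\ref{angle}) and (\ref{branch}) give $\angle(\vf,e)\le1.12$. We insert $\angle(\vf',e)\le\angle(\vf,e)+\theta$ into the second one, with $\theta\le0.244$ and $m_e/m_\mu=0.00484$, and repeat. This yields successively $0.024$, $0.0014$ and
\begin{equation}
\angle(\vf,e)<0.0013 .
\label{fe}
\end{equation}
So $\vf$ is the electron direction to high accuracy.

The see-saw matrix $\M_\nu=\M_{\nu_D}\tilde\M^{-1}\M_{\nu_D}^T$ is
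\begin{equation}
\M_\nu=p\,\Pi+k\,\vv'\vv'^T+q\,(\vv'\vz^T+\vz\vv'^T)+r\,\vz\vz^T,
\label{mnu}
\end{equation}
where, in terms of the Dirac neutrino parameters,
\begin{equation}
p=\frac{a^2}{M_1},\qquad k=\frac{b^2}{M_3},\qquad
q=\frac{ac}{M_1}+\frac{bn}{M_3},\qquad r=\frac{\kappa c^2}{M_1}+\frac{n^2}{M_3}.
\label{pkqr}
\end{equation}
Since $\vv'^T\vf=0$, we have $\M_\nu\vf'^*=p\vf$. Therefore
\begin{equation}
\angle\big(\vf,(\M_\nu^{-1}\vf)^*\big)=\theta,\qquad
\|\M_\nu^{-1}\vf\|=1/|p| ,
\label{exact}
\end{equation}
exactly and for arbitrary complex couplings. In the charged lepton mass basis, $\M_\nu=U\,\mbox{diag}(m_1,m_2,m_3)\,U^T$, where the mixing matrix $U$ includes the Majorana phases. Identifying $\vf$ with the electron, we arrive at the sum rule
\begin{equation}
\boxed{\ \left|\sum_i\frac{U_{ei}^2}{m_i}\right|
=\cos\theta\,\left(\sum_i\frac{|U_{ei}|^2}{m_i^2}\right)^{1/2},\qquad\theta\simeq\theta_C .\ }
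\label{sum}
\end{equation}

For complex couplings and $m_e\to0$ this is the only constraint. Indeed, given a matrix $\M_\nu$ that obeys (\ref{sum}), take $\vf$ along the electron, $\vf'\propto(\M_\nu^{-1}\vf)^*$, and $\vz$ orthogonal to both. Then $\M_\nu-p\,\Pi$ annihilates $\vf'^*$ for some $p$, so $\M_\nu$ has the form (\ref{mnu}). Here $q\neq0$, since no $U_{ei}$ vanishes. Equations (\ref{pkqr}) fix $a$ and $b$ and leave an equation of first or second degree for $c$, which is solvable for $q\neq0$. Finally, at $a^e=0$ the $(\vv,\vz)$ block of $\K_e$ is an arbitrary positive matrix.

We now derive the consequences of (\ref{sum}). We write $\langle x\rangle=\sum_i|U_{ei}|^2x_i$, and let $u$ be the square of the lightest mass. The sum rule requires
\begin{equation}
F\equiv\frac{\langle m^{-1}\rangle}{\langle m^{-2}\rangle^{1/2}}\ge\cos\theta,
\qquad\mbox{while}\qquad
2\,\frac{d\ln F}{du}=\frac{\langle m^{-4}\rangle}{\langle m^{-2}\rangle}
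-\frac{\langle m^{-3}\rangle}{\langle m^{-1}\rangle}\ge0
\label{F}
\end{equation}
at fixed mass splittings, because moments are log-convex. This bounds $u$ from below.

Next, the vector $\M_\nu\vf^*$ has the length $m_\beta=\langle m^2\rangle^{1/2}$. Its scalar products with $\vf$ and $\vf'$ have the moduli $m_{\beta\beta}=|(\M_\nu)_{ee}|$ and $|p|=\langle m^{-2}\rangle^{-1/2}$. The triangle inequality for angles gives
\begin{equation}
m_{\beta\beta}\ge\kappa|p|-s\,(m_\beta^2-|p|^2)^{1/2}.
\label{mbb}
\end{equation}
The right-hand side increases with $u$, since $d|p|^2/du=\langle m^{-4}\rangle/\langle m^{-2}\rangle^2\ge1=dm_\beta^2/du$.

As input we use the NuFIT 7.0 values \cite{nufit} (variant ATM-IC23), which for normal ordering are
\begin{gather}
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055},\qquad
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057},\qquad
\sin^2\theta_{23}=0.480^{+0.076}_{-0.015},\nonumber\\
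\Delta m^2_{21}=74.5\pm0.7\ \mbox{meV}^2,\qquad
\Delta m^2_{31}=2514\pm15\ \mbox{meV}^2,\qquad
\delta=(207^{+24}_{-38})^\circ .
\label{data}
\end{gather}
For $s=0.225$ we have $\kappa^2=0.9494$. At the central values, $F^2=0.9491$ for $m_1=7.0$ meV. With the corresponding values for inverted ordering, $F^2=0.9488$ for $m_3=20.5$ meV. Hence
\begin{equation}
\begin{array}{llll}
\mbox{normal:} & m_1>7.0\ \mbox{meV}, & \sum m_i>68\ \mbox{meV}, & m_{\beta\beta}>5.8\ \mbox{meV},\\[1mm]
\mbox{inverted:} & m_3>20.5\ \mbox{meV}, & \sum m_i>128\ \mbox{meV}, & m_{\beta\beta}>45\ \mbox{meV}.
\end{array}
\label{bounds}
\end{equation}
In particular, neutrinoless double beta decay cannot be switched off by the Majorana phases.

The neglected terms change this little. For normal ordering, replacing $\vf$ by the electron changes the angle in (\ref{exact}) by less than $0.0013\,(1+1/|U_{e1}|)<0.003$. Together with $\theta<\theta_C+0.014$, this gives $F^2>0.9416$. Since $F^2=0.9413$ at $6.4$ meV, the bound is at worst $m_1>6.4$ meV.

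We turn to real couplings, with $s=0.225$ and $\phi=\pm90^\circ$, and use the basis
\[
\ve=-i\vf,\qquad \vv,\qquad \vz'=e^{i\phi/2}\vz .
\]
In this basis $\K_e$ is real for $a^e\to0$. The muon is then $\cos\omega\,\vv+\sin\omega\,\vz'$, and $\omega$ is the one combination of the four charged lepton couplings that the three masses leave free.

For the neutrinos, $a$ and $n$ carry the phase $e^{-i\phi/2}$. We take $M_1>0$, write $p$ for $|p|$ from now on, and define
\[
B=b^2/|M_3|,\qquad C=\kappa c^2/M_1,\qquad N=|n|^2/|M_3| .
\]
We insert $\Pi=(\vv'\vv'^T-\ve\ve^T)/\kappa$ and $\vv'=s\ve+\kappa\vv$ into (\ref{mnu}), and remove an overall phase $e^{-i\phi}$. This gives
\begin{equation}
\M_\nu=\begin{pmatrix}
-\kappa p+is^2B & s(p+i\kappa B) & sq\\
s(p+i\kappa B) & \kappa(p+i\kappa B) & \kappa q\\
sq & \kappa q & C-iN
\end{pmatrix},
\qquad q=\sqrt{BN}\pm\sqrt{pC/\kappa},
\label{mreal}
\end{equation}
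or its complex conjugate, according to the sign of $M_3$. Thus the five parameters $p,B,C,N$ and $\omega$ describe all nine neutrino observables.

With $T=B^2+q^2$, the entries of $\K_\nu=\M_\nu\M_\nu^\dagger$ are
\begin{align}
K_{ee}&=p^2+s^2T, & K_{ev}&=s(\kappa T+ipB),\nonumber\\
K_{vv}&=p^2+\kappa^2T, & K_{ez}&=sq\,[\,C+i(B+N)],\label{Knu}\\
K_{zz}&=q^2+C^2+N^2, & K_{vz}&=q\,[\,p+\kappa C+i\kappa(B+N)].\nonumber
\end{align}
Its $(v,z)$ block $\hat\K$ has the determinant $D^2$, where $D=pN+\kappa BC$. The $m_i^2$ are the roots of $\lambda^3-I_1\lambda^2+I_2\lambda-I_3$, with
\[
I_1=K_{ee}+\mbox{tr}\,\hat\K,\qquad
I_2=D^2+K_{ee}\,\mbox{tr}\,\hat\K-|K_{ev}|^2-|K_{ez}|^2,\qquad
I_3=p^2D^2 .
\]
The eigenvectors follow from
\begin{equation}
|U_{ei}|^2=\frac{m_i^4-m_i^2\,\mbox{tr}\,\hat\K+D^2}{\prod_{j\neq i}(m_i^2-m_j^2)},\qquad
\begin{pmatrix}U_{vi}\\U_{zi}\end{pmatrix}
=-U_{ei}\,(\hat\K-m_i^2)^{-1}\begin{pmatrix}K_{ev}^*\\K_{ez}^*\end{pmatrix}.
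\end{equation}
The muon row can be written as
\begin{equation}
|U_{\mu i}|^2=\tfrac12\,(1-|U_{ei}|^2)\,(1+g_i\cos2\omega+h_i\sin2\omega),
\end{equation}
where $g_i=(|U_{vi}|^2-|U_{zi}|^2)/(1-|U_{ei}|^2)$ and $h_i=2\,\mbox{Re}(U_{vi}^*U_{zi})/(1-|U_{ei}|^2)$.

The two mass splittings, $\theta_{12}$ and $\theta_{13}$ are used to fix $p,B,C$ and $N$. Then $\theta_{23}$ fixes $\omega$ up to a twofold choice, and $\delta$ follows from
\[
|U_{\mu1}|^2=s_{12}^2c_{23}^2+c_{12}^2s_{23}^2s_{13}^2+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta .
\]
Two solutions are given in Table II, with the intermediate quantities needed to check them.

\begin{center}
{\footnotesize {\bf Table II}. Two solutions with real couplings, for $\sin^2\theta_{23}=0.480$.
Dimensionful entries are in powers of meV. The two signs in $\delta$ belong to the two signs of $M_3$.}\\[1mm]
\begin{tabular}{|l|c|c|}
\hline
 & A & B\\ \hline
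$p,\ B$ & $8.855,\ 21.69$ & $13.39,\ 28.22$\\
$C,\ N$ & $21.70,\ 9.31$ & $10.76,\ 33.30$\\
sign in (\ref{mreal}), $q$ & $+,\ 28.25$ & $-,\ 18.49$\\ \hline
$I_1$ & $2781.36$ & $3063.74$\\
$I_2$ & $5.3202\times10^5$ & $1.08287\times10^6$\\
$I_3$ & $2.2953\times10^7$ & $9.8645\times10^7$\\
$g_1,\ h_1$ & $0.452,\ -0.655$ & $0.435,\ -0.057$\\
$g_3,\ h_3$ & $-0.026,\ 0.704$ & $-0.124,\ 0.370$\\ \hline
$\Delta m^2_{21},\ \Delta m^2_{31}$ & $74.5,\ 2514$ & $74.4,\ 2514$\\
$\sin^2\theta_{12},\ \sin^2\theta_{13}$ & $0.304,\ 0.0224$ & $0.304,\ 0.0224$\\ \hline
$m_1,\ m_2,\ m_3$ & $8.0,\ 11.8,\ 50.8$ & $12.6,\ 15.3,\ 51.7$\\
$\sum m_i$ & $70.6$ & $79.5$\\
$m_{\beta\beta}$ & $8.7$ & $13.1$\\
$\omega,\ \delta$ (first choice) & $92.7^\circ,\ 180^\circ\pm9^\circ$ & $102.2^\circ,\ 180^\circ\pm18^\circ$\\
$\omega,\ \delta$ (second choice) & $-0.6^\circ,\ \pm4^\circ$ & $6.3^\circ,\ \pm29^\circ$\\ \hline
\end{tabular}
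\end{center}

The last five rows, apart from $\omega$, are predictions. The values $\delta=189^\circ$ of solution A and $\delta=198^\circ$ of solution B lie within $1\sigma$ of (\ref{data}), although $\delta$ was not used as an input. The correction (\ref{fe}) changes each $|U_{\alpha i}|$ by about $10^{-3}$ at most, which is below the experimental errors. We have not proved that A and B are the only solutions. Any other one must obey (\ref{sum}).

\section{The hadronic sector}

We now prove that the quarks can be fitted without breaking $Z_2$. Suppose that the masses and the CKM matrix $V$ lie in the ranges
\begin{gather}
\frac{m_d}{m_s}\le0.055,\qquad \frac{m_s}{m_b}\le0.02,\qquad
\frac{m_u}{m_c}\le0.003,\qquad \frac{m_c}{m_t}\le0.005,\nonumber\\
0.22\le\theta_C\le0.23,\qquad |V_{cb}|,|V_{ts}|\le0.045,\label{ranges}\\
0.003\le|V_{ub}|\le0.005,\qquad 0.008\le|V_{td}|\le0.01,\nonumber
\end{gather}
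which contain the measured values \cite{pdg}. \emph{Then there are eight real Yukawa couplings and a vacuum (\ref{vev}) that reproduce the six masses and $V$ exactly, with}
\begin{equation}
|\theta-\theta_C|<0.014,\qquad |\phi+\alpha|<6^\circ\ \ (\mbox{mod }180^\circ),
\label{thm}
\end{equation}
\emph{where $\alpha=\arg(-V_{td}V_{tb}^*/V_{ud}V_{ub}^*)$.}

The data define $\K_d$ and $\K_u$ up to a common unitary transformation, with $V_{ij}=\langle u_i|d_j\rangle$. Our task is to find the vectors $\vf,\vf',\vz$ in this space.

First we show that (\ref{key}) is also sufficient. Let $\vf,\vf'$ be unit vectors with $\vf^\dagger\vf'=\cos\theta\in(0,1)$, let $\vz$ be a unit vector orthogonal to both, and define $\vv$ by (\ref{primes}). Suppose that a positive matrix $\K$ obeys
\begin{equation}
\K\vf=A\vf+X\vz,\qquad \vf'^\dagger\K^{-1}\vf'=1/A,\qquad A<m_{(2)}^2 .
\label{suff}
\end{equation}
By interlacing, $\vv^\dagger\K\vv\ge m_{(2)}^2>A$. Choose $a$ and $b\ne0$, with any phases, so that $|a|^2=A$ and $|b|^2=\vv^\dagger\K\vv-A$, and define $c$ and $n$ by (\ref{XP}). In the basis $(\vf,\vv,\vz)$, the matrices $\K$ and $\M\M^\dagger$ then agree except possibly in the $zz$ entry.

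Both matrices become singular when $A\vf'\vf'^\dagger$ is subtracted. For $\K$ this follows from (\ref{suff}), and for $\M\M^\dagger$ from $\M\vf'=a\vf'$. The determinant of the difference is a linear function of the $zz$ entry, whose slope is the $(f,v)$ minor $As^2|b|^2>0$. So the $zz$ entries agree too, and $\K=\M\M^\dagger$. The same argument applies to the up quarks with $\vf\leftrightarrow\vf'$.

Next we solve (\ref{suff}) in both sectors at once. Put
\[
\bm F_d=|d\rangle+y_s|s\rangle+y_b|b\rangle,\qquad
\bm F_u=|u\rangle+y_c|c\rangle+y_t|t\rangle,
\]
with the $y$'s in the compact convex set
\begin{equation}
|y_s|^2+\frac{m_b^2}{m_s^2}|y_b|^2\le(0.013)^2,\qquad
|y_c|^2+\frac{m_t^2}{m_c^2}|y_t|^2\le(0.00075)^2 .
\label{ball}
\end{equation}
Let $\vf=\bm F_d/\|\bm F_d\|$ and $\vf'=e^{i\gamma}\bm F_u/\|\bm F_u\|$, where $\gamma$ makes $\vf^\dagger\vf'$ positive. Their angle $\theta$ satisfies the first bound in (\ref{thm}). Let $\vz$ be the normalized complex conjugate of their vector product, and define
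\[
A_d=(\vf'^\dagger\K_d^{-1}\vf')^{-1},\quad
A_u=(\vf^\dagger\K_u^{-1}\vf)^{-1},\quad
P_d=\vz^\dagger\K_d\vf',\quad P_u=\vz^\dagger\K_u\vf .
\]
All these are continuous on (\ref{ball}).

We need a few estimates on this set. The Cauchy--Schwarz inequality gives
\begin{equation}
\begin{gathered}
|\langle b|\bm F_u\rangle-V_{ub}^*|\le3.4\times10^{-5},\qquad
|\langle t|\bm F_d\rangle-V_{td}|\le6.41\times10^{-4},\\
|\bm F_d^\dagger\bm F_u-V_{ud}^*|\le0.0032 .
\end{gathered}
\label{est1}
\end{equation}
The Gram matrix of $\vf$ and $\vf'$ has the smaller eigenvalue $1-\cos\theta>0.0211$. Hence $\sin^2\angle(\bm x,\vz)\le(|\bm x^\dagger\vf|^2+|\bm x^\dagger\vf'|^2)/0.0211$ for any unit vector $\bm x$, and
\begin{equation}
\sin\angle(b,\vz)\le0.035,\qquad \sin\angle(t,\vz)\le0.074 .
\label{est2}
\end{equation}
The two lighter quarks therefore contribute at most $0.035\,m_s^2$ to $P_d$ and $0.074\,m_c^2$ to $P_u$, so that
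\begin{equation}
P_d=m_b^2\langle\vz|b\rangle\langle b|\vf'\rangle(1+\epsilon_d),\qquad
P_u=m_t^2\langle\vz|t\rangle\langle t|\vf\rangle(1+\epsilon_u),
\label{est3}
\end{equation}
with $|\epsilon_d|<0.0048$ and $|\epsilon_u|<0.0003$. In particular, $P_d$ and $P_u$ never vanish.

In each sector we put $z_j=\langle j|\vz\rangle$ and define new values of the $y$'s by
\begin{equation}
\tilde y_j=\frac{\xi\,z_j}{m_{(j)}^2-A}\quad(j=2,3),\qquad
|\xi|^2\sum_{j=2,3}\frac{|z_j|^2}{m_{(j)}^2-A}=A-m_{(1)}^2 ,
\label{map}
\end{equation}
with the phases
\begin{equation}
\arg\xi_d=\arg P_u,\qquad \arg\xi_u=\arg P_d-\gamma .
\label{phases}
\end{equation}
We have $m_{(1)}^2\le A\le m_{(1)}^2/\cos^2\chi<m_{(2)}^2$, where $\chi=\angle(\vf',d)\le0.23075$ in the down sector and $\chi=\angle(\vf,u)\le0.243$ in the up sector. So the map is well defined and continuous. Since $\sum_j(m_{(j)}^2-A)|\tilde y_j|^2=A-m_{(1)}^2$, we find
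\[
|\tilde y_2|^2+\frac{m_{(3)}^2}{m_{(2)}^2}|\tilde y_3|^2
\le\frac{A-m_{(1)}^2}{m_{(2)}^2-A}
\le\frac{m_{(1)}^2\sin^2\chi}{m_{(2)}^2\cos^2\chi-m_{(1)}^2}.
\]
The last expression is below $(0.01295)^2$ for the down quarks and below $(0.000745)^2$ for the up quarks. Thus (\ref{ball}) is mapped into itself, and by Brouwer's theorem there is a fixed point.

At the fixed point, the second and third components of $(\K-A)\bm F=\xi\vz$ hold by construction. The first component follows from $\bm F^\dagger\vz=0$, which gives
\[
\xi z_1=-\xi\sum_{j=2,3}y_j^*z_j=m_{(1)}^2-A .
\]
So (\ref{suff}) is satisfied in both sectors, with $X_d=\xi_d/\|\bm F_d\|$ and $X_u=e^{i\gamma}\xi_u/\|\bm F_u\|$. Consequently, $\K_d$ and $\K_u$ come from matrices of the form (\ref{mass}) with a common vacuum.

It remains to show that the couplings can be taken real. Put $\phi=\arg(P_d/P_u)$, and rephase $\vz$ so that $iP_d$ is a real multiple of $e^{i\phi/2}$. By (\ref{phases}), the same is true of $iX_u$, while $iP_u$ and $iX_d$ are real multiples of $e^{-i\phi/2}$. We now use the free phases of $a$ and $b$ to take $b^d,b^u$ real, $a^d\propto e^{i\phi/2}$ and $a^u\propto e^{-i\phi/2}$. Equation (\ref{XP}) then makes $c^d,c^u$ real, $n^d\propto e^{i\phi/2}$ and $n^u\propto e^{-i\phi/2}$. These are just the phases that real $Y$'s produce in the vacuum (\ref{vev}).

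Finally, (\ref{est2}) gives $|\langle t|\vz\rangle\langle\vz|b\rangle-V_{tb}|<0.0026$. Together with (\ref{est1}) and (\ref{est3}), this shows that $\phi$ differs from $\arg(V_{ud}V_{ub}^*V_{tb}V_{td}^*)$ by less than
\[
0.0114+0.0802+0.0033+0.0027+0.0048+0.0003<0.103 .
\]
This is the second bound in (\ref{thm}), and the proof is complete.

The bound on $\theta$ holds for every fit that obeys (\ref{branch}), also with complex couplings. From (\ref{angle}) and (\ref{branch}) we have $\angle(\vf',u)\le1.12$. We apply (\ref{angle}) alternately to the down and up quarks, using
\[
\angle(\vf',d)\le\theta_C+\angle(\vf',u),\qquad
\angle(\vf,u)\le\theta_C+\angle(\vf,d).
\]
This gives in turn $\angle(\vf,d)\le0.249$, $\angle(\vf',u)\le0.0016$, $\angle(\vf,d)\le0.013$ and $\angle(\vf',u)\le0.00075$. Hence $|\theta-\theta_C|<0.014$, as was used in Section 3.

The bounds (\ref{thm}) are conservative. For an estimate of the actual values we evaluate (\ref{map}) once at $y=0$. We use $m_d/m_s=0.050$, $m_s/m_b=0.0186$, $m_u/m_c=0.002$, $m_c/m_t=0.0037$, and the central CKM matrix of Ref.~\cite{pdg} in the standard parametrization, for which $\alpha=91.6^\circ$ with an error of about $1.5^\circ$. We find $y_s\simeq-0.0077\,e^{-i88^\circ}$, which is almost imaginary, and so
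\begin{equation}
\sin\theta\simeq0.225,\qquad \phi\simeq-\alpha+2^\circ\simeq-90^\circ .
\end{equation}
These are the values adopted in Table II. In the same approximation, $|a^{d,u}|\simeq m_{d,u}/\kappa$, and
\[
(|b|,|c|,|n|)^d\simeq(0.025,\ 0.75,\ 0.66)\,m_b,\qquad
(|b|,|c|,|n|)^u\simeq(0.038,\ 0.10,\ 0.99)\,m_t .
\]

\section{The Higgs sector and flavor changing neutral currents}

An $S_3\times Z_2$ invariant potential has a continuous $O(2)$ symmetry \cite{eoor}, which the vacuum (\ref{vev}) would break. As in Refs.~\cite{kos,bwx}, we therefore allow the Higgs mass terms to break the flavor symmetry softly. We let them break CP as well, because a real potential with a complex vacuum would leave some of the new scalars at the weak scale \cite{nebot}. Operators of dimension two require no symmetry breaking counterterms in the Yukawa sector.

Let $\eta_A=\langle H_A\rangle/v$ for $A=1,2,S$, where $v^2=v_D^2+v_S^2\simeq(174\ \mbox{GeV})^2$. Consider
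\begin{equation}
V_H=\lambda\Big(\sum_AH_A^\dagger H_A-v^2\Big)^2
+M_H^2\Big(\sum_AH_A^\dagger H_A-h^\dagger h\Big),\qquad h=\sum_A\eta_A^*H_A .
\end{equation}
Its quartic part is invariant under $S_3\times Z_2$ and CP. For $\lambda,M_H^2>0$ both terms are non-negative, and they vanish together only on the gauge orbit of (\ref{vev}). So every vacuum used above is the global minimum of such a potential.

The spectrum consists of the SM doublet $h$, whose couplings are flavor diagonal, and two doublets of mass $M_H$. All tree-level flavor changing neutral currents therefore fall off as $1/M_H^2$, while the results of Sections 3 and 4 do not depend on $M_H$.

To estimate the mass required, note that the heavy doublet along $\vf$ has the couplings $(b\,\vf\vz^T+c\,\vz\vf^T)/v_D$. In the mass basis, their $ds$ and $sd$ entries are of order $bc/(m_bv_D)\simeq m_s/v_D$. The limit from CP violation in kaon mixing corresponds to a scale of about $2\times10^5$ TeV for the left-right scalar operator \cite{utfit}. For $v_D\sim100$ GeV and a generic phase, it calls for $M_H$ of order $10^2$ TeV. This is only an order of magnitude estimate, and the tuning needed to keep $h$ light is not explained by the model.

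\section{Conclusion}

The $Z_2$ of the minimal $S_3$ model does not have to be broken by the quark Yukawa couplings. With the parities of Table I, one anomaly-free $S_3\times Z_2$ governs all four Yukawa sectors. The quark sector needs ten parameters instead of the fifteen of Ref.~\cite{kmmr}, and we have proved that it reproduces the data exactly. The observed reactor angle and the normal ordering are obtained with degenerate doublet right-handed neutrinos.

The up and down sectors see complex conjugate VEV's, and the angle between them is the Cabibbo angle. The same angle separates the neutrinos from the charged leptons, which leads to the sum rule (\ref{sum}) and the bounds (\ref{bounds}). With real couplings, the second vacuum angle is fixed by the unitarity triangle, and the two sectors together have $18$ parameters for $22$ observables. The solutions of Table II then determine the absolute masses, the double beta decay mass and the Dirac phase up to discrete choices. The window excluded in (\ref{branch}), a complete list of the solutions with real couplings, and radiative corrections remain to be studied.

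The model can be tested. Its bound $\sum m_i\gtrsim68$ meV is slightly above the $95\%$ limit of $64$ meV obtained by DESI in $\Lambda$CDM, and well below the limit of $160$ meV obtained there with evolving dark energy \cite{desi}. A firm determination of $\sum m_i$ near its minimum of $59$ meV would exclude the model in the domain (\ref{branch}). A nearly maximal Dirac phase would exclude both solutions of Table II.

\end{document}
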